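\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\KK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{d_{\mathrm{TV}}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Sampling in $L^p$ with unbounded spectra]
{Sampling in $L^p(\R^d)$ with Arbitrary Spectra of Finite Measure, and Selectors for $\ell^p$ Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the finite exponents $p$ for which the sampling theorem of Nitzan, Olevskii and Ulanovskii holds in $L^p$. Let $S\subset\R^d$ be any set of finite positive measure, bounded or not, and let $0<q\le2$. We prove that there is a separated set $\Lambda$ such that $\sum_{\lambda\in\Lambda}|f(\lambda)|^p$ is comparable to $|S|\,\|f\|_p^p$ for all $p\in[q,2]$ and all $f\in L^p\cap L^2$ with spectrum in $S$. The constants do not depend on $S$. One can make either the ratio of the two constants arbitrarily close to one, or the density of $\Lambda$ arbitrarily close to the critical value $|S|$. For $p>2$ there are spectra with no sampling set. The proofs rest on a selector theorem of Kadison--Singer type for $\ell^p$ norms.
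\end{abstract}

\maketitle

\section{Introduction}

If the spectrum of a function $f\in L^p(\R^d)$ lies in a bounded set, the norm of $f$ is comparable to the $\ell^p$ norm of its samples on any sufficiently fine lattice. When the spectrum $S$ is only assumed to have finite measure, the functions are still bounded and continuous, but Bernstein's inequality is lost. Lattices need not be sampling sets, and the points of a sampling set cannot in general be moved.

For $p=2$ the existence problem was solved by Nitzan, Olevskii and Ulanovskii \cite{NOU16}. Using the solution of the Kadison--Singer problem by Marcus, Spielman and Srivastava \cite{MSS15}, they showed that $L^2(S)$ always has a frame of exponentials. Bownik \cite{Bow24} obtained nearly tight frames with separated frequencies. The density of such a frame is at least $|S|$ \cite{Lan67,NO12}, and Bownik and van Velthoven \cite{BV24,BV25} showed that this value can be approached. These arguments concern eigenvalues of positive operators. They do not pass to other exponents by interpolation, because the indicator function of $S$ need not be a Fourier multiplier on $L^p$. To our knowledge, the existence of sampling sets for arbitrary spectra of finite measure has remained open for every $p<2$.

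In this article we solve this problem. For every $S$ of finite measure and every $q>0$ we obtain one separated set that is a sampling set for all $p\in[q,2]$. Its density can be taken arbitrarily close to $|S|$, and the sampling constants do not depend on the shape of $S$. A simple example shows that the range $p\le2$ cannot be enlarged.

The closest earlier work concerns finite dimensional subspaces of $L^p$; see the survey \cite{KKLT22}. For a long time the known bounds for the number of samples exceeded the dimension by logarithmic factors, as in \cite{Tal90}, and such factors prevent a passage to infinite dimensions. With weights allowed, the logarithms were removed by Reis and Rothvoss \cite{RR26} for $p=1$, and by Dai and Kosov \cite{DK26} for $1<p<2$. Equal weights, simultaneously for exponents in $(0,2]$, are the subject of the preprint \cite{Lin26}. We do not claim finite dimensional discretization with linearly many points as new, and we do not use these results. To keep the points apart and to approach the critical density, we need a form of discretization in which one point is chosen from each of a list of prescribed pairs, and in which the smallness hypothesis is imposed only on the paired points. We prove such a theorem here.

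Its proof uses a lemma of Karingula and Lovett \cite{KL26}, from their simplification of the proof of the Koml\'os conjecture by Guo, Fang and Lu \cite{GFL26}. The lemma produces signs from a probability measure that is nearly invariant under translations. The signing theorem of \cite{GFL26} has been applied to the Kadison--Singer problem by Akbas and Sra; see the account in \cite{KL26}. As in \cite{RR26}, we first treat a one-sided inequality and symmetrize afterwards. The main work is to construct a nearly invariant measure on the set of weights that satisfy this inequality. For this we use a Gaussian observation and a variance identity that is standard in stochastic localization \cite{Eld13,EM22}. In the applications we follow the repeated halving of \cite{NOU16}, the pairing of nearby points of \cite{Bow24}, and the removal of redundant points of \cite{BCL11,BV25}.

Section \ref{sec:not} fixes the notation. The two sampling theorems are stated in Section \ref{sec:main}, where they are deduced from the selector theorem. Section \ref{sec:ex} contains examples, including the counterexample for $p>2$. The selector theorem is proved in Section \ref{sec:gen}, which does not depend on Sections \ref{sec:main} and \ref{sec:ex}.

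\section{Notation}\label{sec:not}

We write $|S|$ for Lebesgue measure, $\#A$ for cardinality, and $\hat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}\,dx$. The continuous functions that vanish at infinity form the space $C_0$. Cubes are half-open and have sides parallel to the axes. We use $\|\cdot\|_p$ for all $p>0$, for functions and for sequences. The restriction of a sequence $x$ to a set of indices $T$ is $x_T$, and $e_i$ denotes a coordinate vector.

For $0<|S|<\infty$ and $0<p\le 2$ put
\[
PW^p_S=\{f\in L^p(\R^d)\cap L^2(\R^d):\ \hat f=0\text{ a.e. outside }S\}.
\]
When $1\le p\le2$, membership in $L^2$ follows from the other two conditions by the Hausdorff--Young inequality. Since $\hat f\in L^1$, we regard $f$ as an element of $C_0$.

\begin{definition}
A complex linear space $H\subset L^2(\R^d)\cap C_0$ is \emph{$D$-bounded} if $\|f\|_\infty^2\le D\|f\|_2^2$ for all $f\in H$.
\end{definition}

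The space $PW^2_S$ is $|S|$-bounded. In any $D$-bounded space, the inequality $\|f\|_2^2\le\|f\|_\infty^{2-p}\|f\|_p^p$ gives
\begin{equation}\label{eq:nik}
\|f\|_\infty^p\le D\|f\|_p^p,\qquad 0<p\le2 .
\end{equation}

\begin{definition}
A set $\Lambda\subset\R^d$ is \emph{$\rho$-separated} if $\|\lambda-\lambda'\|_\infty\ge\rho$ for all distinct $\lambda,\lambda'\in\Lambda$. It is \emph{separated} if this holds for some $\rho>0$. Its \emph{upper density} is
\[
D^+(\Lambda)=\limsup_{\ell\to\infty}\ \sup_Q\frac{\#(\Lambda\cap Q)}{\ell^d},
\]
where $Q$ runs over the cubes of side $\ell$. The \emph{lower density} $D^-(\Lambda)$ is defined with $\liminf$ and $\inf$.
\end{definition}

If $P$ is the orthogonal projection onto a closed subspace $X$ of $\ell^2(I)$, then the diagonal entry $P_{ii}$ is the smallest constant such that $|x_i|^2\le P_{ii}\|x\|_2^2$ on $X$. For random vectors we write $\TV(U,U')=\sup_A|\mathbb P(U\in A)-\mathbb P(U'\in A)|$.

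\section{Sampling on separated sets for arbitrary spectra}\label{sec:main}

Our first theorem gives sampling sets with nearly equal upper and lower constants. It applies to $H=PW^2_S$ with $D=|S|$.

\begin{theorem}[Nearly tight sampling]\label{thm:tight}
Let $0<q\le2$ and $0<\eps<1$. There are $\rho,w>0$, depending only on $d,q,\eps$, with the following property. For every $D$-bounded space $H$ there is a $\rho D^{-1/d}$-separated set $\Lambda$ such that
\begin{equation}\label{eq:tight}
(1-\eps)\|f\|_p^p\le\frac wD\sum_{\lambda\in\Lambda}|f(\lambda)|^p\le(1+\eps)\|f\|_p^p
\end{equation}
for all $p\in[q,2]$ and all $f\in H\cap L^p(\R^d)$.
\end{theorem}

The second gives sampling sets of nearly critical density.

\begin{theorem}[Nearly critical sampling]\label{thm:crit}
Let $0<q\le2$ and $0<\eps<1$. There are $A,B>0$, depending only on $d,q,\eps$, with the following property. For every measurable $S\subset\R^d$ with $0<|S|<\infty$ there is a separated set $\Lambda$ such that $D^+(\Lambda)\le(1+\eps)|S|$ and
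\begin{equation}\label{eq:crit}
A|S|\,\|f\|_p^p\le\sum_{\lambda\in\Lambda}|f(\lambda)|^p\le B|S|\,\|f\|_p^p
\end{equation}
for all $p\in[q,2]$ and all $f\in PW^p_S$.
\end{theorem}

Both are consequences of the next result, whose proof is given in Section \ref{sec:gen}.

\begin{theorem}[Selectors]\label{thm:sel}
Let $0<q\le2$ and $\gamma=q/(2q+8)$. There is a constant $C_q$ with the following property. Let $I$ be a finite or countable set, $J\subset I$, and $X$ a complex linear subspace of $\ell^2(I)$ such that
\[
|x_i|^2\le\delta\|x\|_2^2\qquad(x\in X,\ i\in J)
\]
for some $\delta>0$. Let $v_k\in\{0,1,-1\}^J$ be vectors with pairwise disjoint supports of at most four elements each. Then there are signs $\eta_k=\pm1$ such that $s=\sum_k\eta_kv_k$ satisfies
\[
\Big|\sum_{i\in J}s_i|x_i|^p\Big|\le C_q\delta^\gamma\|x\|_p^p
\qquad(p\in[q,2],\ x\in X\cap\ell^p(I)).
\]
\end{theorem}

\subsection{Nearly tight sampling}

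\begin{proof}[Proof of Theorem \ref{thm:tight}]
After a dilation we may assume that $D=1$. Put $a_k=C_q2^{(1-k)\gamma}$. Fix $m\ge1$ so large that, with $k_0=d(m-1)$, we have $\sum_{k>k_0}a_k\le\eps/8$. We shall prove the theorem with $w=2^{-k_0}$ and $\rho=2^{-m-d}$.

\emph{Step 1: test functions.} For each rational $p\in[q,2]$ choose a countable subset of $H\cap L^p$ that is dense in the metric of $L^p$. List all these functions, each with its exponent, as $(f_j,p_j)$, $j\ge1$.

We also need a function that dominates their tails. Choose $c_j>0$ such that $F=\sum_jc_j|f_j|^{p_j}$ converges in $L^1$ and uniformly. Since $F\in L^1\cap C_0$, there is a continuous $\omega\ge1$, tending to infinity at infinity, such that $\omega F\in L^1\cap L^\infty$. Take a continuous, compactly supported $b$ with $0\le b\le1$ and $\int b\ge\|\omega F\|_\infty+1$. Then $h=(\omega F+b)^{1/2}$ is continuous and
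\begin{equation}\label{eq:h}
\|h\|_\infty\le\|h\|_2<\infty,\qquad |f_j|^{p_j}\le\frac{h^2}{c_j\,\omega}.
\end{equation}

\emph{Step 2: a separated set for finitely many functions.} Fix $n$ and let $H_n$ be the span of $f_1,\dots,f_n$. Call $(f,p)$ a \emph{test pair} if it is one of $(f_j,p_j)$, $j\le n$, or if $p=2$ and $f\in H_n\cup\C h$. We construct decreasing finite sets $I_k$, for $k=dN,dN-1,\dots,k_0$, and write
\[
\Sigma_k(f,p)=2^{-k}\sum_{i\in I_k}|f(i)|^p .
\]
The norms of the test pairs are determined by finitely many integrals of continuous integrable functions. Using Riemann sums on a large cube, we can therefore find $N\ge m$ and a finite set $I_{dN}\subset2^{-N}\Z^d$ such that
\[
\big|\Sigma_{dN}(f,p)-\|f\|_p^p\big|\le\tfrac\eps8\|f\|_p^p
\quad\text{for all test pairs.}
\]

Suppose that $I_k$ has been constructed, that $k>k_0$, and that $\Sigma_k(f,2)\ge\frac12\|f\|_2^2$ on $H_n\cup\C h$. For these functions
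\[
\|f\|_\infty^2\le\|f\|_2^2\le2^{1-k}\sum_{i\in I_k}|f(i)|^2 .
\]
Thus $X=H_n|_{I_k}\oplus\C h|_{I_k}$, a space of sequences on two disjoint copies of $I_k$, satisfies the hypothesis of Theorem \ref{thm:sel} at every index with $\delta=2^{1-k}$.

Take any partition of $I_k$ into pairs and singletons. To a pair $\{i,j\}$ associate $e_i-e_j$, and to a singleton $\{i\}$ associate $e_i$. Repeat each of these vectors on both copies of $I_k$, apply Theorem \ref{thm:sel}, and set $I_{k-1}=\{i\in I_k:s_i=1\}$. This set contains exactly one point of each pair, and
\[
|\Sigma_{k-1}(f,p)-\Sigma_k(f,p)|=2^{-k}\Big|\sum_{i\in I_k}s_i|f(i)|^p\Big|\le a_k\Sigma_k(f,p)
\]
for all test pairs. It follows that at every stage
\begin{equation}\label{eq:stage}
(1-\eps/4)\|f\|_p^p\le\Sigma_k(f,p)\le e^{\eps/4}\|f\|_p^p .
\end{equation}
In particular the construction can be continued down to $k_0$.

It remains to choose the partitions. Let $\mathcal D_0$ be the partition of $\R^d$ into unit cubes with integer vertices. Obtain $\mathcal D_{k+1}$ by bisecting all boxes of $\mathcal D_k$, using the coordinate directions cyclically. The set $I_{dN}$ has at most one point in each box of $\mathcal D_{dN}$. For $k>dm$, pair two points of $I_k$ when they lie in the same box of $\mathcal D_{k-1}$. Then $I_{dm}$ has at most one point in each dyadic cube of side $2^{-m}$.

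Now join two points of $I_{dm}$ if their $\ell^\infty$ distance is less than $\rho$. A connected set of $2^d+1$ points would have diameter less than $2^{-m}$, and would meet at most $2^d$ of these cubes. This is impossible, so every component has at most $2^d$ points. In each of the last $d$ stages, pair as many of the remaining points as possible inside each of these components. At the end every component retains at most one point. Hence $\Lambda_n=I_{k_0}$ is $\rho$-separated.

\emph{Step 3: the limit.} Along a subsequence, the counting measures of the sets $\Lambda_n$ converge vaguely to the counting measure of a $\rho$-separated set $\Lambda$. By \eqref{eq:stage}, the sums $\sum_{\Lambda_n}h^2$ are bounded. By \eqref{eq:h}, for each $j$ the contribution to $\sum_{\Lambda_n}|f_j|^{p_j}$ of the points outside a large ball is therefore small, uniformly in $n$. So these sums converge to $\sum_\Lambda|f_j|^{p_j}$, and \eqref{eq:tight} holds for every $(f_j,p_j)$.

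Let $p$ be rational and $f\in H\cap L^p$. Choose test functions $g_l$ of exponent $p$ that tend to $f$ in $L^p$. They converge uniformly by \eqref{eq:nik}, so Fatou's lemma gives the upper inequality for $f$. Applying it to $f-g_l$, we see that the samples of $g_l$ converge to those of $f$ in $\ell^p$. This gives the lower inequality.

Finally let $p\in[q,2]$ be irrational and $f\in H\cap L^p$, with $\|f\|_\infty\le1$. We know \eqref{eq:tight} for $f$ and all rational exponents in $(p,2]$. Let them decrease to $p$ and use monotone convergence.
\end{proof}

\subsection{Nearly critical sampling}

We shall remove points from the set given by Theorem \ref{thm:tight}. Two facts about $p=2$ are needed. The first is a form of Landau's argument; compare \cite{NO12,BV25}.

\begin{lemma}\label{lem:trace}
Let $|S|=1$, and let $\Lambda$ be a separated set satisfying \eqref{eq:crit} for $p=2$. Let $P$ be the orthogonal projection of $\ell^2(\Lambda)$ onto $\{f|_\Lambda:f\in PW^2_S\}$. Then, uniformly over cubes $Q$ of side $\ell$,
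\[
\sum_{\lambda\in\Lambda\cap Q}P_{\lambda\lambda}=\ell^d+o(\ell^d),\qquad\ell\to\infty .
\]
\end{lemma}

\begin{proof}
Let $\hat\kappa=\chi_S$, so that $k_x=\kappa(\cdot-x)$ is the reproducing kernel of $PW^2_S$. Let $\{g_\lambda\}$ be the canonical dual of the frame $\{k_\lambda\}$. Then $\|g_\lambda\|_2^2\le1/A$ and $\sum_\lambda|g_\lambda(x)|^2\le1/A$. Moreover
\[
P_{\lambda\lambda}=\int g_\lambda\overline{k_\lambda},\qquad
\sum_{\lambda\in\Lambda}g_\lambda(x)\overline{k_\lambda(x)}=k_x(x)=1 .
\]
Therefore
\begin{equation}\label{eq:tr}
\sum_{\lambda\in\Lambda\cap Q}P_{\lambda\lambda}-\ell^d
=\sum_{\lambda\in\Lambda\cap Q}\int_{\R^d\setminus Q}g_\lambda\overline{k_\lambda}
-\int_Q\sum_{\lambda\in\Lambda\setminus Q}g_\lambda\overline{k_\lambda}.
\end{equation}
The function $\beta(u)=\sup_x\sum_{|\lambda-x|\ge u}|\kappa(\lambda-x)|^2$ is bounded by $B$, and it tends to zero as $u\to\infty$. To see this, write $\kappa=\kappa_1+\kappa_2$, where $\hat\kappa_1$ is the restriction of $\chi_S$ to a large ball. The sum for $\kappa_2$ is at most $B\|\kappa_2\|_2^2$, which is small. The function $\kappa_1$ is in $L^2$ and has bounded spectrum, so $\sum_{n\in\Z^d}\sup_{n+[0,1]^d}|\kappa_1|^2<\infty$. Since $\Lambda$ is separated, the sum for $\kappa_1$ tends to zero uniformly in $x$.

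By the Cauchy--Schwarz inequality, the terms of the first sum on the right of \eqref{eq:tr} are bounded, and they are uniformly small when $\lambda$ is far from $\partial Q$. The same holds for the integrand in the last term, by the properties of $\beta$. As $\Lambda$ is separated, both expressions are $o(\ell^d)$.
\end{proof}

The second fact is a known consequence of \cite{MSS15}; see \cite{BL19}.

\begin{lemma}\label{lem:mss}
Let $P$ be the orthogonal projection onto a closed subspace $X$ of $\ell^2(I)$, with $I$ countable. Let $G_k\subset I$ be disjoint sets of $r$ elements each, on which $P_{ii}\le\alpha$, where $\alpha>0$. There is a set $T_0$, consisting of one element of each $G_k$, such that $\|x_{T_0}\|_2\le(\sqrt\alpha+r^{-1/2})\|x\|_2$ for all $x\in X$.
\end{lemma}

\begin{proof}
Theorem 1.4 of \cite{MSS15} states the following. If $u_1,\dots,u_m$ are independent, finitely valued random vectors in $\C^n$ with $\sum\E u_ku_k^*=\mathrm{Id}$ and $\E\|u_k\|_2^2\le a$, then $\|\sum u_ku_k^*\|\le(1+\sqrt a)^2$ with positive probability. The hypothesis may be weakened to $\sum\E u_ku_k^*\le\mathrm{Id}$, by adding short deterministic vectors.

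For finitely many sets $G_k$, apply this with $a=r\alpha$ to $u_k=\sqrt r\,Pe_i$, where $i$ is uniform in $G_k$. The general case follows from the compactness of $\prod_kG_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
After a dilation we may assume that $|S|=1$. Theorem \ref{thm:tight} gives a separated set that satisfies \eqref{eq:crit} for all $p\in[q,2]$. Its constants and a bound for its upper density depend only on $d$ and $q$. Put
\[
r=\lceil(32/\eps)^2\rceil,\qquad\tau=\eps/(20r),
\]
and choose $\theta\in(0,1]$ with $C_q(32\theta^2/\eps)^\gamma\le\frac12$.

We claim that if a separated set $\Lambda$ satisfies \eqref{eq:crit} for all $p\in[q,2]$ and $D^+(\Lambda)>1+\eps$, then it has a subset $\Lambda'$ with
\begin{equation}\label{eq:drop}
D^+(\Lambda')\le\max\{1+\eps,\ (1-\tau)D^+(\Lambda)\}
\end{equation}
that satisfies \eqref{eq:crit} with $A/(1+3\theta^{-2})$ in place of $A$. The theorem follows after a number of applications of the claim that depends only on $d,q,\eps$.

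Let $X=\{f|_\Lambda:f\in PW^2_S\}$, and let $P$ be the orthogonal projection onto $X$. Partition $\R^d$ into cubes $Q$ of a large side $\ell$, and write $N_Q=\#(\Lambda\cap Q)$. By Lemma \ref{lem:trace} we may assume that, for all these cubes,
\[
\sum_{\lambda\in\Lambda\cap Q}P_{\lambda\lambda}\le(1+\eps/4)\ell^d,
\qquad N_Q\le(1+\tau)D^+(\Lambda)\ell^d .
\]
Call $Q$ \emph{crowded} if $N_Q>(1+\eps)\ell^d$. In a crowded cube $\sum(1-P_{\lambda\lambda})\ge3\eps N_Q/8$, so at least $\eps N_Q/4$ of its points satisfy $P_{\lambda\lambda}\le1-\eps/8$. In each crowded cube, form as many disjoint groups of $r$ such points as possible. Lemma \ref{lem:mss} selects a set $T_0$, with one point from each group, such that
\[
\|x_{T_0}\|_2\le(1-\eps/32)\|x\|_2\qquad(x\in X).
\]
If $\ell$ is large, we can form at least $\eps N_Q/(8r)-1\ge2\tau N_Q$ disjoint pairs of points of $T_0$ in each crowded cube. Let $J\subset T_0$ be the union of all these pairs. Then
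\begin{equation}\label{eq:outside}
\|x\|_2^2\le(32/\eps)\|x_{\Lambda\setminus J}\|_2^2\qquad(x\in X).
\end{equation}

For $x\in X$ let $x'$ be the sequence equal to $\theta x$ on $J$ and to $x$ elsewhere. By \eqref{eq:outside},
\[
|x'_i|^2\le\theta^2\|x\|_2^2\le(32\theta^2/\eps)\|x'\|_2^2\qquad(i\in J).
\]
Apply Theorem \ref{thm:sel} to the space $\{x':x\in X\}$ and to the vectors $e_i-e_j$ associated with the pairs. Put $T=\{i\in J:s_i=1\}$ and $\Lambda'=\Lambda\setminus T$. For $p\in[q,2]$ and $x\in X\cap\ell^p$ we obtain
\[
\theta^p\big(\|x_T\|_p^p-\|x_{J\setminus T}\|_p^p\big)
\le\tfrac12\|x'\|_p^p
\le\tfrac12\big(\theta^p\|x_T\|_p^p+\|x_{\Lambda'}\|_p^p\big).
\]
Hence $\|x_T\|_p^p\le3\theta^{-2}\|x_{\Lambda'}\|_p^p$. The samples of any $f\in PW^p_S$ belong to $X\cap\ell^p$, so $\Lambda'$ has the required lower constant. It inherits the upper constant.

The set $T$ contains one point of each pair. Thus a crowded cube retains at most $(1-2\tau)N_Q\le(1-\tau)D^+(\Lambda)\ell^d$ points, and any other cube has at most $(1+\eps)\ell^d$ points. This proves \eqref{eq:drop}.
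\end{proof}

\begin{remarks}\
\begin{enumerate}
\item Since $P_{\lambda\lambda}\le1$, Lemma \ref{lem:trace} shows that a separated set satisfying \eqref{eq:crit} for $p=2$ has $D^-(\Lambda)\ge|S|$. So the factor $1+\eps$ in Theorem \ref{thm:crit} cannot be replaced by a number less than one.
\item The set $S$ is never approximated by simpler sets in $L^p$. No regularity of $S$ and no form of spectral synthesis is required.
\item The proofs do not exhibit $\Lambda$ explicitly, and we have not optimized the dependence of the constants on $q$ and $\eps$.
\end{enumerate}
\end{remarks}

\section{Examples}\label{sec:ex}

\subsection{Exponents larger than two}
Here even the upper sampling inequality may fail for every nonempty set.

\begin{proposition}
There is an open set $S\subset\R^d$ of finite measure such that, for every $2<p<\infty$ and every $\lambda\in\R^d$, the ratio $|f(\lambda)|/\|f\|_p$ is unbounded on the nonzero Schwartz functions with spectrum in $S$.
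\end{proposition}

\begin{proof}
By translating and taking tensor products, it suffices to treat $\lambda=0$ and $d=1$. Put $N_j=2^j$ and $\ell_j=j^{-2}2^{-j}$, and let
\[
S=\bigcup_{j\ge1}\bigcup_{k=1}^{N_j}(2^k-\ell_j,\,2^k+\ell_j).
\]
Then $|S|\le2\sum j^{-2}$. Take $\psi$ with $\hat\psi\in C_c^\infty(-1,1)$ and $\psi(0)=1$, and set
\[
f_j(x)=\psi(\ell_jx)\sum_{k=1}^{N_j}e^{2\pi i2^kx}.
\]
The lacunary sum has period one, and its norm in $L^p(0,1)$ is at most $C_pN_j^{1/2}$ \cite[Chapter V]{Zyg}. Hence $\|f_j\|_p^p\le C\ell_j^{-1}N_j^{p/2}=Cj^2N_j^{1+p/2}$, whereas $|f_j(0)|^p=N_j^p$.
\end{proof}

\subsection{Gabor systems with arbitrary windows}
Let $g\in L^2(\R^d)$ have norm one, and put $V_gf(x,\xi)=\int f(t)\overline{g(t-x)}e^{-2\pi i\xi\cdot t}\,dt$. The functions $V_gf$, $f\in L^2(\R^d)$, form a $1$-bounded space on $\R^{2d}$. Theorem \ref{thm:tight} therefore gives a nearly tight Gabor frame with window $g$ and a separated set of time-frequency shifts. Its coefficients also give $\|V_gf\|_p^p$ up to a factor $1\pm\eps$ whenever this quantity is finite and $p\in[q,2]$. No decay or smoothness of $g$ is assumed.

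\section{General results on selectors for $\ell^p$ norms}\label{sec:gen}

In this section we prove Theorem \ref{thm:sel}. The signs will come from the following result.

\begin{lemma}[{Karingula and Lovett \cite[Lemma 1.4]{KL26}}]\label{lem:KL}
Let $U$ be a random vector in $\R^n$ with finitely many values, and let $v_1,\dots,v_m\in\R^n$ satisfy $\TV(U,U+6v_k)\le1/3$ for all $k$. Then there are signs $\eta_k$ such that $\E U+\sum_k\eta_kv_k$ belongs to the convex hull of the support of $U$.
\end{lemma}

Until the last subsection, $I$ is finite, $J\subset I$, and $X$ is a \emph{real} subspace of $\R^I$ whose orthogonal projection satisfies $P_{ii}\le\delta$ for $i\in J$. We fix parameters $L$ and $\sigma$ with
\begin{equation}\label{eq:par}
L\ge12,\qquad\sigma=(17L^2/q)^{1/q},\qquad L^2\sigma^4\delta\le1/256 .
\end{equation}
For $a>0$ put
\[
\KK_a=\Big\{w\in\R^J:\ \sum_{i\in J}w_i|x_i|^p\ge-a\|x\|_p^p\ \text{ for all }x\in X,\ p\in[q,2]\Big\}.
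\]
This set is closed and convex, and a point stays in it when its coordinates are increased. Also $\KK_a+\KK_b\subset\KK_{a+b}$ and $c\KK_a=\KK_{ca}$ for $c>0$. We want a random vector in $\KK_a$, with $a$ small, whose law changes little under translations.

\subsection{A smooth map into $\KK_{2/L}$}
For $z\in\R^I$ define $\phi(z)\in\R^J$ by $\phi_i(z)=\cos\,(Pz)_i$. For $t>0$ and $Y\in\R^J$, let $\nu_{t,Y}$ be the probability measure on $\R^I$ with density proportional to $e^{-G}$, where
\[
G(z)=3\sum_{i\in I}\log\Big(1+\frac{z_i^2}{\sigma^2}\Big)-\langle Y,\phi(z)\rangle+\frac t2\|\phi(z)\|_2^2 .
\]
Let $c(t,Y)$ be the mean and $C(t,Y)$ the covariance matrix of $\phi$ under $\nu_{t,Y}$. The derivative of $c$ with respect to $Y$ is $C$. Define $\Omega_t:\R^J\to\R^J$ by
\[
\Omega_t(y)_i=y_i+\frac{y_i^2}{2L}+L\big(1-c_i(t,\sqrt t\,y)\big),
\]
and put $t_0=1/(2L^2)$.

\begin{proposition}\label{prop:map}
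If $t_0\le t\le2t_0$, then $\Omega_t(y)\in\KK_{2/L}$ for every $y\in\R^J$.
\end{proposition}

\begin{proof}
Let $Y=\sqrt t\,y$, $\nu=\nu_{t,Y}$ and $x\in X$. The function $G(z+x)-G(z)$ is bounded in $z$. Translation invariance of Lebesgue measure gives $\int e^{G(z)-G(z+x)}\,d\nu(z)=1$. By Jensen's inequality, applied to $x$ and to $-x$,
\begin{equation}\label{eq:jensen}
\int\big(G(z+x)+G(z-x)-2G(z)\big)\,d\nu(z)\ge0 .
\end{equation}
Write $\Delta_bf(u)=f(u+b)+f(u-b)-2f(u)$. Then
\begin{gather*}
\Delta_b\cos u=-2\cos u\,(1-\cos b),\qquad
\Delta_b\cos^2u\le1-\cos2b\le4(1-\cos b),\\
\Delta_b\log(1+u^2)\le2\log(1+b^2).
\end{gather*}
The last inequality holds because $(1+(u+b)^2)(1+(u-b)^2)\le(1+u^2+b^2)^2$. Since $P(z\pm x)=Pz\pm x$, inequality \eqref{eq:jensen} implies
\begin{equation}\label{eq:cos}
\sum_{i\in J}(Y_ic_i+t)(1-\cos x_i)+3\sum_{i\in I}\log\Big(1+\frac{x_i^2}{\sigma^2}\Big)\ge0\qquad(x\in X).
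\end{equation}

For $0<p<2$ we have
\[
\int_0^\infty\frac{1-\cos u}{u^{1+p}}\,du=\frac{\pi}{2\Gamma(p+1)\sin(\pi p/2)},\qquad
\int_0^\infty\frac{\log(1+u^2)}{u^{1+p}}\,du=\frac{\pi}{p\sin(\pi p/2)} .
\]
The second integral divided by the first equals $2\Gamma(p+1)/p$, which is at most $4/p$. Replace $x$ by $ux$ in \eqref{eq:cos}, integrate against $u^{-1-p}\,du$, and divide by $\sqrt t$. This gives
\[
\sum_{i\in J}y_ic_i|x_i|^p\ge-\Big(\sqrt t+\frac{12}{p\,\sigma^p\sqrt t}\Big)\|x\|_p^p .
\]
By continuity the inequality also holds for $p=2$. For $p\in[q,2]$, each of the two terms in parentheses is at most $1/L$, by \eqref{eq:par} and $12\sqrt2<17$. Thus $(y_ic_i)_{i\in J}\in\KK_{2/L}$. Finally, since $0\le1-c_i\le2$,
\[
y_ic_i=y_i-y_i(1-c_i)\le y_i+\frac{y_i^2}{2L}+\frac L2(1-c_i)^2\le\Omega_t(y)_i. \qedhere
\]
\end{proof}

\subsection{The derivative at a random point}
We now choose $y$ at random so that $\Omega_t$ is close to the identity on average. Take the following independent random variables:
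\begin{itemize}
\item $t$, uniform on $[t_0,2t_0]$;
\item $z_i$, $i\in I$, each with density proportional to $(1+z_i^2/\sigma^2)^{-3}$;
\item $\xi$, a standard Gaussian vector in $\R^J$.
\end{itemize}
We have $\E z_i=0$, $\E z_i^2=\sigma^2/3$ and $\E z_i^4=\sigma^4$. In particular
\begin{equation}\label{eq:small}
\E(Pz)_i^2\le\sigma^2\delta/3\qquad(i\in J).
\end{equation}
Put
\[
y=\sqrt t\,\phi(z)+\xi,\qquad Y=\sqrt t\,y,\qquad W=\Omega_t(y).
\]
By Bayes' formula, $\nu_{t,Y}$ is the conditional law of $z$ given $(t,Y)$. The derivative of $W$ with respect to $\xi$, with $t$ and $z$ fixed, is $\mathrm{Id}-R$, where
\begin{equation}\label{eq:R}
R=L\sqrt t\,C(t,Y)-L^{-1}\operatorname{diag}(y).
\end{equation}

\begin{lemma}\label{lem:var}
For every $v\in\R^J$ we have $\Var\langle v,\phi(z)\rangle\le2\sigma^4\delta\|v\|_2^2$.
\end{lemma}

\begin{proof}
Write $x=Pz$ and $F=\sum_{i\in J}v_i\cos x_i$. For $j\in I$, let $x^{(j)}$ and $F_j$ be obtained by replacing $z_j$ by $0$. The Efron--Stein inequality gives $\Var F\le\sum_j\E(F-F_j)^2$. Put
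\[
b_j=\sum_{i\in J}|v_i|P_{ij}^2,\qquad
g_j=\sum_{i\in J}P_{ij}v_i\sin x_i,\qquad
\tilde g_j=\sum_{i\in J}P_{ij}v_i\sin x_i^{(j)} .
\]
Since $x_i-x_i^{(j)}=P_{ij}z_j$, Taylor's formula gives
\[
|F-F_j|\le|z_j\tilde g_j|+\tfrac12z_j^2b_j,\qquad|\tilde g_j-g_j|\le|z_j|b_j .
\]
The variable $\tilde g_j$ is independent of $z_j$. Therefore
\[
\big(\E(F-F_j)^2\big)^{1/2}\le\frac\sigma{\sqrt3}\big(\E g_j^2\big)^{1/2}+\Big(\frac13+\frac12\Big)\sigma^2b_j .
\]
As $P$ is a contraction, \eqref{eq:small} gives
\[
\sum_j\E g_j^2\le\sum_{i\in J}v_i^2\,\E x_i^2\le\sigma^2\delta\|v\|_2^2/3 .
\]
The matrix $(P_{ij}^2)_{i\in J,j\in I}$ has row sums at most $\delta$ and column sums at most $1$, so $\|b\|_2\le\sqrt\delta\,\|v\|_2$ by Schur's test. Altogether $(\Var F)^{1/2}\le\frac76\sigma^2\sqrt\delta\,\|v\|_2$.
\end{proof}

\begin{proposition}\label{prop:R}
We have $\E W_i\le3/L$ for $i\in J$, and
\[
\E\|Rv\|_2^2\le\tfrac1{16}\|v\|_2^2\qquad\text{for every fixed }v\in\R^J .
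\]
\end{proposition}

\begin{proof}
Clearly $\E y_i\le\sqrt{2t_0}=1/L$ and $\E y_i^2\le2$. Since $c_i$ is a conditional expectation of $\phi_i$, \eqref{eq:small} gives $\E(1-c_i)\le\sigma^2\delta/6$. The first assertion follows from \eqref{eq:par}.

Let $F=\langle v,\phi(z)\rangle$. Regarding $t$ and $Y$ for the moment as free variables, put
\[
Z(t,Y)=\E_z\,e^{\langle Y,\phi\rangle-t\|\phi\|_2^2/2},\qquad M(t,Y)=\langle v,c(t,Y)\rangle .
\]
Then $ZM=\E_z\big[Fe^{\langle Y,\phi\rangle-t\|\phi\|_2^2/2}\big]$ and $\nabla_YM=Cv$. Both $Z$ and $ZM$ are annihilated by $\partial_t+\frac12\Delta_Y$. It follows that
\[
(\partial_t+\tfrac12\Delta_Y)(ZM^2)=Z\,\|Cv\|_2^2 .
\]
For given $t$, the random vector $Y$ has density $Z(t,\cdot)$ with respect to the centered Gaussian measure of covariance $t\,\mathrm{Id}$. The density of that Gaussian measure solves the heat equation, and $Z$, $M$ and their derivatives grow at most exponentially in $Y$. Integration by parts therefore gives
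\[
\frac d{dt}\E[M^2\mid t]=\E\big[\|Cv\|_2^2\mid t\big].
\]
Since $M$ is a conditional expectation of $F$, we have $(\E F)^2\le\E[M^2\mid t]\le\E F^2$. Hence
\[
\E\big[t\,\|Cv\|_2^2\big]\le2\int_{t_0}^{2t_0}\E\big[\|Cv\|_2^2\mid t\big]\,dt\le2\Var F .
\]
By \eqref{eq:R}, Lemma \ref{lem:var} and \eqref{eq:par},
\[
\E\|Rv\|_2^2\le\Big(8L^2\sigma^4\delta+\frac4{L^2}\Big)\|v\|_2^2
\le\Big(\frac1{32}+\frac1{36}\Big)\|v\|_2^2\le\frac1{16}\|v\|_2^2. \qedhere
\]
\end{proof}

\subsection{A nearly invariant measure}
Proposition \ref{prop:R} does not bound the operator norm of $R$, and $\mathrm{Id}-R$ may be singular. So we cannot conclude that the law of $W$ is nearly invariant. We add independent copies of $W$, each of which corrects the error left by the previous one.

Let $(t^{(l)},z^{(l)},\xi^{(l)})$, $l\ge0$, be independent copies of $(t,z,\xi)$, with corresponding $W^{(l)}$ and $R^{(l)}$. Set
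\[
V=\sum_{l\ge0}2^{-l}W^{(l)} .
\]
The series converges almost surely and in mean.

\begin{proposition}\label{prop:V}
Almost surely $V\in\KK_{4/L}$. Moreover $\E V_i\le6/L$ for $i\in J$, and $\TV(V,V+v)\le\|v\|_2$ for all $v\in\R^J$.
\end{proposition}

\begin{proof}
The first two assertions follow from Propositions \ref{prop:map} and \ref{prop:R}. Define $u_0=v$ and $u_{l+1}=R^{(l)}u_l$. The vector $u_l$ depends only on the copies of index less than $l$. So Proposition \ref{prop:R} gives $\E\|u_l\|_2^2\le16^{-l}\|v\|_2^2$.

Let $f\in C^1(\R^J)$ have bounded gradient and satisfy $|f|\le1$. The derivative of $f(V)$ with respect to $\xi^{(l)}$ in the direction $u_l$ is $2^{-l}\langle\nabla f(V),u_l-u_{l+1}\rangle$. Gaussian integration by parts in $\xi^{(l)}$, with all other variables fixed, gives
\[
\big|\E\langle\nabla f(V),u_l-u_{l+1}\rangle\big|
=2^l\big|\E\big[f(V)\langle\xi^{(l)},u_l\rangle\big]\big|\le2^{-l}\|v\|_2 .
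\]
Summing over $l$, and using $\E\|u_l\|_2\to0$, we get $|\E\langle\nabla f(V),v\rangle|\le2\|v\|_2$. Apply this to $f(\cdot+av)$ and integrate over $0\le a\le1$. The result is $|\E f(V+v)-\E f(V)|\le2\|v\|_2$. The supremum of the left side over all such $f$ is $2\,\TV(V,V+v)$.
\end{proof}

\subsection{The choice of signs}

\begin{proof}[Proof of Theorem \ref{thm:sel}]
\emph{Finite sets and real spaces.} Assume first \eqref{eq:par}. The vector $80V$ lies in $\KK_{320/L}$, and its coordinates have mean at most $480/L$. Since $\|v_k\|_2\le2$,
\[
\TV(80V,80V\pm6v_k)\le12/80<1/6 .
\]
Round each coordinate of $80V$ up to a multiple of $1/N$, with $N$ a large integer. This preserves $\KK_{320/L}$. It commutes with the integer translations $\pm6v_k$, so it does not increase the distances above. Then condition on a sufficiently large finite set of values. We obtain a finitely valued random vector $U\in\KK_{320/L}$ with
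\[
\E U_i\le500/L,\qquad\TV(U,U\pm6v_k)\le1/6 .
\]

Let $U'$ be an independent copy of $U$. Lemma \ref{lem:KL} applies to $(U,U')$ and the vectors $(v_k,-v_k)$. It gives $s=\sum\eta_kv_k$ such that both $\E U+s$ and $\E U-s$ lie in the convex set $\KK_{320/L}$. Consequently
\begin{equation}\label{eq:real}
\Big|\sum_{i\in J}s_i|x_i|^p\Big|\le\frac{820}L\|x\|_p^p\qquad(x\in X,\ p\in[q,2]).
\end{equation}
The last condition in \eqref{eq:par} has the form $\delta\le c_qL^{-1/\gamma}$, where $c_q>0$ depends only on $q$. Given $\delta$, take $L=(c_q/\delta)^\gamma$. If $L\ge12$, we have proved \eqref{eq:real}. If $L<12$, it holds for any signs, because $|s_i|\le1$.

\emph{Finite sets and complex spaces.} Regard $X\subset\C^I$ as a real subspace of $\R^I\times\R^I$. The coordinates $\operatorname{Re}x_i$, $i\in J$, satisfy the hypothesis with the same $\delta$. So \eqref{eq:real} gives signs for which
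\[
\Big|\sum_{i\in J}s_i|\operatorname{Re}x_i|^p\Big|
\le\frac{820}L\sum_{i\in I}\big(|\operatorname{Re}x_i|^p+|\operatorname{Im}x_i|^p\big).
\]
Replace $x$ by $\zeta x$ and average over the circle $|\zeta|=1$. This proves the theorem for finite $I$, with the constant $1640\,c_q^{-\gamma}$.

\emph{Countable sets.} For each rational $p\in[q,2]$ choose a countable dense subset of $X\cap\ell^p(I)$. List all these vectors, and let $X_n$ be the span of the first $n$. Choose finite sets $I_n$ increasing to $I$ such that the support of each $v_k$ is either contained in $I_n$ or disjoint from it, and such that $\|x\|_2^2\le2\|x_{I_n}\|_2^2$ on $X_n$. Apply the finite case to $X_n|_{I_n}$, with $2\delta$ in place of $\delta$.

Along a subsequence each of the resulting signs is eventually constant. By dominated convergence, the limiting signs satisfy the required inequality, with $C_q=1640\,(2/c_q)^\gamma$, for each chosen vector and its exponent. By density it holds on $X\cap\ell^p$ for rational $p$. For the remaining $p$, let rational exponents decrease to $p$ and use dominated convergence again.
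\end{proof}

\end{document}
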